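# A continuity theorem for extremal NLS multisolitons: all universality classes, global convergence and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkogkou, Mazzuca and McLaughlin proved that maximal-amplitude $N$-solitons of the focusing NLS equation with sub-exponential random eigenvalues converge locally to a Painlevé III or Painlevé V rogue wave. We determine all possible limits of such solutions and give a necessary and sufficient condition for convergence to each. The amplitude need only be asymptotically maximal. We compute the mass of every limit, which decides when the convergence holds in $L^2(\mathbb R)$ and disproves a conjecture of those authors. In their random model a finite mean amplitude is necessary and sufficient. Under a second-moment condition we prove a functional central limit theorem and, in the Painlevé III case, find the exact asymptotics of the uniform error on the whole line.

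## 1. Introduction

### 1.1 Known results

Consider the focusing nonlinear Schrödinger equation
$$i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0. \tag{1.1}$$
To an $N$-soliton $\psi$ with eigenvalues $\lambda_j\in\mathbb C_+$ we attach its *spectral measure*
$$\rho=\sum_j\mu_j\delta_{\lambda_j},\qquad \mu_j=\operatorname{Im}\lambda_j,$$
with total mass $|\rho|$. The classical trace formula gives $\|\psi(\cdot,t)\|_2^2=4|\rho|$ [FT]. Also $|\psi|\le2|\rho|$, and Girotti et al. [G] identified norming constants for which this bound is attained. We write $\Psi_\rho$ for this *extremal* solution, normalized by $\Psi_\rho(0,0)=2|\rho|$. It is defined in §2, with repeated eigenvalues allowed.

Gkogkou, Mazzuca and McLaughlin [GMM] study the extremal solution $\psi_N$ with random eigenvalues, and its rescaling:
$$\lambda_j=\xi_j-\zeta j,\quad \xi_j=v_j+i\mu_j\quad(1\le j\le N),\qquad \Psi_N(x,t)=\frac1N\psi_N\Big(\frac xN,\frac t{N^2}\Big). \tag{1.2}$$
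They assume that $(v_j)$ and $(\mu_j)$ are independent i.i.d. sub-exponential sequences. Their main theorems state that
$$\mathbb E|\Psi_N(x,t)-\Psi_*(x,t)|\le CN^{-\varepsilon}$$
for $(x,t)$ in a compact set. Their argument allows any $\varepsilon<1/2$. Up to sign and scaling, $\Psi_*$ is the Painlevé III rogue wave $\Psi_{III}$ of Bilman, Ling and Miller [BLM] if $\zeta=0$, and a new Painlevé V rogue wave $\Psi_V$ if $0<\zeta<1$. They also conjecture [GMM, §5.1] that the diagonal coefficient $\mathfrak m_V$ of their Riemann–Hilbert problem equals $\int_x^\infty|\Psi_V|^2$.

To my knowledge these are the best results for this problem. The following results are related.

- Local convergence to $\Psi_{III}$ is known for one eigenvalue of high multiplicity [BB] and for Talanov soliton ensembles [BJM]. The mass of $\Psi_{III}$ is computed in [BM].
- Central limit theorems are proved in [G] for velocity spacings much larger than $\sqrt N$, where the solitons add linearly to leading order.
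- For the Ablowitz–Ladik lattice, [AK] proves $\ell^2$ convergence of synchronized solitons whose real eigenvalues condense at one point.

### 1.2 New results

Let $\mathcal F$ be the set of finite sums $\sum_j(\operatorname{Im}\lambda_j)\delta_{\lambda_j}$. Let $\mathcal S$ be the set of finite measures on the closed upper half-plane of the form
$$\rho=\sum_j(\operatorname{Im}\lambda_j)\,\delta_{\lambda_j}+\rho_{\mathbb R}.$$
Here the sum is finite or countable, repetitions are allowed, and $\rho_{\mathbb R}$ is any finite positive measure on $\mathbb R$. We give $\mathcal S$ the topology of weak convergence, tested against bounded continuous functions.

A *multisoliton* means either an $N$-soliton with distinct eigenvalues and arbitrary nonzero norming constants, or some $\Psi_\rho$ with $\rho\in\mathcal F$. A sequence of multisolitons $\psi_n$ with spectral measures $\rho_n$ is *asymptotically extremal* if
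$$2|\rho_n|-\psi_n(0,0)\to0.$$

The first theorem is a nonlinear version of Lévy's continuity theorem.

**Theorem 1 (classification).** *The map $\rho\mapsto\Psi_\rho$ extends uniquely to a continuous map from $\mathcal S$ to $C(\mathbb R^2)$ with locally uniform convergence. Each $\Psi_\rho$ solves (1.1) in distributions, and $\Psi_\rho(\cdot,0)$ determines $\rho$. For an asymptotically extremal sequence the following are equivalent:*

*(a) $\rho_n$ converges weakly to some $\rho\in\mathcal S$;*

*(b) $\psi_n$ converges locally uniformly on $\mathbb R^2$;*

*(c) $\psi_n(\cdot,0)$ converges pointwise to a function continuous at $0$.*

*In that case $\psi_n\to\Psi_\rho$. Every $\rho\in\mathcal S$ occurs.*

Let $\omega$ be the density of the absolutely continuous part of $\rho_{\mathbb R}$, and put
$$\kappa(\rho)=\frac1\pi\int_{\mathbb R}\log\frac{2}{1+e^{-4\pi\omega(s)}}\,ds .$$

**Theorem 2 (mass and global convergence).** *For all $\rho\in\mathcal S$ and $t\in\mathbb R$,*
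$$\|\Psi_\rho(\cdot,t)\|_2^2=4|\rho|-2\kappa(\rho).$$
*If $\psi_n$ is asymptotically extremal and $\rho_n\to\rho$, then locally uniformly in $t$*
$$\|\psi_n(\cdot,t)-\Psi_\rho(\cdot,t)\|_2^2\to2\kappa(\rho).$$
*So the convergence holds in $L^2(\mathbb R)$ if and only if $\rho_{\mathbb R}$ is singular (possibly zero). It then holds in $L^\infty(\mathbb R)$ as well, locally uniformly in $t$.*

For the model (1.2), with any $\zeta\in\mathbb R$, put
$$\bar\mu=\mathbb E\mu_1,\qquad\rho_*=\bar\mu\int_0^1\delta_{-\zeta s}\,ds,\qquad\Psi_*=\Psi_{\rho_*}.$$
We check in §3 that, in the conventions of [GMM], $\Psi_{III}=-\Psi_{2\delta_0}$, and $\Psi_V=-\Psi_*$ for $0<\zeta<1$. Theorem 2 and its proof give
$$\|\Psi_V(\cdot,t)\|_2^2=\frac{2\zeta}\pi\log\cosh\frac{2\pi\bar\mu}\zeta,\qquad
\mathfrak m_V=\int_x^\infty|\Psi_V|^2+\frac\zeta\pi\log\frac2{1+e^{-4\pi\bar\mu/\zeta}} . \tag{1.3}$$
The last term is positive, so the conjecture of [GMM] is false.

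**Theorem 3 (optimal moment hypothesis).** *Let $(\xi_j)$ be any stationary ergodic sequence in $\mathbb C_+$, and let $\zeta\in\mathbb R$. Suppose $\bar\mu<\infty$.*

*(a) For each compact $\mathcal K\subset\mathbb R^2$, $\sup_{\mathcal K}|\Psi_N-\Psi_*|\to0$ almost surely and in mean.*

*(b) If $\zeta=0$, then almost surely the convergence holds in $L^2(\mathbb R)\cap L^\infty(\mathbb R)$, locally uniformly in $t$. If $\zeta\neq0$, it almost surely fails in $L^2(\mathbb R)$ at every $t$.*

*If instead $\bar\mu=\infty$, then $\Psi_N(0,0)\to\infty$ almost surely.*

No independence and no moment of $v_j$ is required. By Theorems 1 and 2, the almost sure statements also hold for any norming constants with $\psi_N(0,0)=(2+o(1))\sum_j\mu_j$.

**Theorem 4 (sharp rate and fluctuations).** *Let the $\xi_j$ be i.i.d. with $\mathbb E[\mu_1|\xi_1|]<\infty$, and let $\sigma^2=\operatorname{Var}\mu_1$.*

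*(a) For every $\zeta$ and compact $\mathcal K$, $\mathbb E\sup_{\mathcal K}|\Psi_N-\Psi_*|=O(N^{-1/2})$, and*
$$\sqrt N(\Psi_N-\Psi_*)\ \Longrightarrow\ \sigma\int_0^1G(-\zeta s;\cdot,\cdot)\,dw(s)\quad\text{in law in }C(\mathcal K).$$
*Here $w$ is a standard real Brownian motion, $G(s;x,t)=2\varphi_1\overline{\varphi_2}$, and $\varphi$ solves the Lax pair (2.1) of $\Psi_*$ at $z=s$ with $\varphi(0,0)=(1,1)^T$.*

*(b) If $\zeta=0$, then for any sequence $T_N\ge0$,*
$$\mathbb E\sup_{x\in\mathbb R,\ |t|\le T_N}|\Psi_N-\Psi_*|=\sigma\sqrt{\frac8{\pi N}}+o(N^{-1/2})+O(T_N/N).$$

Thus Painlevé III universality holds uniformly on the whole line for $|t|=o(N)$. Since $G(s;0,0)=2$, the rate $N^{-1/2}$ is sharp for every $\zeta$ when $\sigma>0$.

When the mean is infinite, one can rescale by the peak height instead. New universality classes then appear.

**Theorem 5 (heavy tails).** *Let $\zeta=0$, and let $(v_j)$ and $(\mu_j)$ be independent i.i.d. sequences. Put $s_N=\sum_{j\le N}\mu_j$ and $\widehat\Psi_N(x,t)=s_N^{-1}\psi_N(x/s_N,t/s_N^2)$. In $C(\mathbb R^2)$:*

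*(a) $\widehat\Psi_N\to\Psi_{\delta_0}$ in probability if and only if $r\mapsto\mathbb E[\mu_1;\mu_1\le r]$ is slowly varying at infinity.*

*(b) If $\mathbb P(\mu_1>r)$ is regularly varying of index $-\alpha$ with $0<\alpha<1$, then $\widehat\Psi_N$ converges in law to the random infinite-soliton solution $\Psi_\rho$ with $\rho=\sum_kp_k\delta_{ip_k}$, where $(p_k)$ has the Poisson–Dirichlet law $PD(\alpha,0)$.*

The proofs use Darboux transformations normalized at the origin, as in Terng–Uhlenbeck [TU]. The jump problem on a circle in §3 is that of [BLM, GMM]. In §6 we borrow Lindeberg's replacement method and the classical energy estimate for Toeplitz operators whose symbol has positive real part.

## 2. Dressing and a comparison identity

We write $\sigma_1,\sigma_3$ for the Pauli matrices, $\|\cdot\|$ for the operator norm, $\theta=\theta(z)=zx+z^2t$, and $D_L=\{|\lambda|\le L\}$.

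For a smooth solution $\psi$, let $U=U_\psi(z;x,t)$ solve
$$U_x=\mathbf XU,\quad U_t=\mathbf TU,\qquad
\mathbf X=\begin{pmatrix}-iz&\psi\\-\bar\psi&iz\end{pmatrix},\quad
\mathbf T=z\mathbf X+\frac i2\begin{pmatrix}|\psi|^2&\psi_x\\\bar\psi_x&-|\psi|^2\end{pmatrix}, \tag{2.1}$$
with $U(z;0,0)=I$. It is entire in $z$, has determinant $1$, and is unitary for real $z$.

For $\lambda=v+i\mu\in\mathbb C_+$ and a rank-one orthogonal projection $P$, put
$$F_{\lambda,P}(z)=I-P+\frac{z-\lambda}{z-\bar\lambda}P=I-\frac{2i\mu}{z-\bar\lambda}P .$$
We use the Darboux transformation in the following standard form [TU]. Given a rank-one orthogonal projection $\Pi_1$, let $P=P(x,t)$ be the orthogonal projection onto $U_\psi(\lambda;x,t)\operatorname{ran}\Pi_1$. Then $\tilde\psi=\psi+4\mu P_{12}$ is a smooth solution of (1.1), and
$$U_{\tilde\psi}=F_{\lambda,P}\,U_\psi\,F_{\lambda,\Pi_1}^{-1}.$$

Start from $\psi=0$ and apply this with data $(\lambda_1,\Pi_1),\dots,(\lambda_N,\Pi_N)$. We call the result a *dressed solution*. Let $P_j(x,t)$ be the successive projections, so that $P_j(0,0)=\Pi_j$. Put
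$$M=F_{\lambda_N,P_N}\cdots F_{\lambda_1,P_1}=I+\frac{M_1}z+\frac{M_2}{z^2}+\cdots,\qquad B(z)=M(z;0,0).$$
Then
$$Me^{-i\theta\sigma_3}=UB,\qquad\det M=a(z):=\prod_j\frac{z-\lambda_j}{z-\bar\lambda_j}. \tag{2.2}$$
The second column $y$ of $M$ satisfies
$$y=\binom01+\frac1{2iz}\binom{\psi}{\mathfrak m}+O(z^{-2}), \tag{2.3}$$
where $\psi=4\sum_j\mu_j(P_j)_{12}$ and $\mathfrak m:=4\sum_j\mu_j(P_j)_{22}$.

The vector $e^{i\theta}y$ solves the Lax pair. Expanding at $z=\infty$ gives
$$\psi_x=4(M_2)_{12}+\psi\,\mathfrak m,\qquad\mathfrak m_x=-|\psi|^2,\qquad\mathfrak m_t=\operatorname{Im}(\bar\psi\psi_x). \tag{2.4}$$
The $x$-equation also gives
$$\partial_x|y|^2=4(\operatorname{Im}z)\,|y_1|^2 . \tag{2.5}$$
If $\operatorname{supp}\rho\subset D_L$, the product form of $M$ shows, for all $(x,t)$, that
$$\|M\|\le1\ \text{ on }\mathbb C_+,\qquad\|M^{\pm1}\|\le e^{2|\rho|/(|z|-L)}\ \text{ for }|z|>L. \tag{2.6}$$

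We use two elementary facts repeatedly.

**(P)** If $w'=Aw$ with $w\ne0$, the orthogonal projection $P$ onto $w$ satisfies $P'=(I-P)AP+PA^*(I-P)$. Hence $\|P'\|\le\|A\|$.

**(I)** The $j$-th Darboux step changes $\psi$ by at most $2\mu_j$ and increases $\mathfrak m$ by an amount in $[0,4\mu_j]$. By (P), it changes $\psi_x$ by at most $4\mu_j(|\lambda_j|+2|\rho|)$.

**Lemma 6 (comparison).** *Let $\psi,\tilde\psi$ be dressed solutions with spectral measures supported in $D_L$. Put*
$$K=Me^{-i\theta\sigma_3}(B^{-1}\tilde B-I)e^{i\theta\sigma_3}\tilde M^{-1}.$$
*For $|w|>r>L$, with counterclockwise integration,*
$$M(w)\tilde M(w)^{-1}-I=\frac1{2\pi i}\oint_{|z|=r}\frac{K(z)\,dz}{z-w},\qquad\tilde\psi-\psi=\frac1\pi\oint_{|z|=r}K_{12}\,dz. \tag{2.7}$$
*If also $|\rho|,|\tilde\rho|\le L$, then for $(x,t)$ in a compact set $\mathcal K$,*
$$|\psi-\tilde\psi|+\sup_{|z|\ge3L}\|M-\tilde M\|\le C(L,\mathcal K)\sup_{|z|=2L}\|B-\tilde B\|. \tag{2.8}$$

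*Proof.* By (2.2), $M\tilde M^{-1}+K=U\tilde U^{-1}$, which is entire. The function $M\tilde M^{-1}$ is analytic for $|z|>L$ and equals $I$ at infinity. Cauchy's formula gives the first identity, and its $1/w$ term gives the second. For (2.8), take $r=2L$ and use (2.6). ∎

**Reordering.** By (2.7), $\psi$ depends only on $B$. Moreover, $B$ can be refactored with its eigenvalues in any prescribed order.

Indeed, if $\det B(\lambda)=0$, let $P$ project onto a nonzero vector in $\ker B(\lambda)$. Then $BF_{\lambda,P}^{-1}$ is rational, analytic in $\mathbb C_+$, unitary on $\mathbb R$ and equal to $I$ at infinity. Its determinant has one zero fewer. After $N$ such divisions the quotient $Q$ has determinant $1$. The identity $Q(z)=(Q(\bar z)^*)^{-1}$ then shows that $Q$ is entire, so $Q=I$.

**Norming constants.** Given distinct $\lambda_j$ and constants $c_j\ne0$, choose the $\Pi_j$ successively so that $B(\lambda_j)$ annihilates $(1,-c_ja'(\lambda_j))^T$. Put
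$$R=M\operatorname{diag}(1/a,1).$$
By (2.2), the first column of $R$ has residue $c_je^{2i\theta(\lambda_j)}y(\lambda_j)$ at $\lambda_j$. From $M(\bar z)^*M(z)=I$ we get $R_{11}(z)=\overline{R_{22}(\bar z)}$ and $R_{21}(z)=-\overline{R_{12}(\bar z)}$. So $R$ solves the standard meromorphic problem [GMM, §1] for the $N$-soliton with data $(\lambda_j,c_j)$. Thus every such $N$-soliton is a dressed solution.

For $\rho\in\mathcal F$ we define $\Psi_\rho$, together with $\mathfrak m_\rho$ and $M_\rho$, by taking every $\Pi_j$ equal to
$$\Pi=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad\text{so that}\quad B=I+(a-1)\Pi .$$
For distinct eigenvalues this means $c_j=-1/a'(\lambda_j)$. The choice $c_j=1/a'(\lambda_j)$ of [GMM] gives $-\Psi_\rho$.

## 3. Construction of the limits

The set $\mathcal S$ is the weak closure of $\mathcal F$. It is closed because a vague limit of the integer-valued measures $(\operatorname{Im}\lambda)^{-1}\rho_n$ on $\mathbb C_+$ is integer-valued. For density, truncate the sum, approximate $\rho_{\mathbb R}$ by finitely many atoms $c\delta_s$, and replace each atom by $n$ copies of the eigenvalue $s+ic/n$. If $\operatorname{supp}\rho\subset D_L$, the approximants can be taken with support in $D_{L+o(1)}$.

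For $\rho\in\mathcal S$ and $z\in\mathbb C_+$ put
$$a_\rho(z)=\prod_j\frac{z-\lambda_j}{z-\bar\lambda_j}\cdot\exp\Big(-2i\int\frac{d\rho_{\mathbb R}(s)}{z-s}\Big).$$
If $\operatorname{supp}\rho\subset D_L$, this function is analytic on $\Omega=\mathbb C_+\cup\{|z|>L\}$, and for $|z|>L$
$$\log a_\rho(z)=\int k(z,\lambda)\,d\rho(\lambda),\qquad k(z,v+i\mu)=-i\int_{-1}^1\frac{d\tau}{z-v-i\tau\mu}. \tag{3.1}$$
The kernel $k$ is smooth in $\lambda\in D_L$, including on the real axis.

**Compact support.** Let $\operatorname{supp}\rho\subset D_L$, and take approximants $\rho_n\in\mathcal F$ as above. By (3.1), $a_{\rho_n}\to a_\rho$ uniformly near $z=\infty$, and hence on $\Omega$ by Vitali's theorem. By (2.8), $M_{\rho_n}$ converges uniformly near $z=\infty$, locally uniformly in $(x,t)$. The limit does not depend on the approximants.

By (2.3) and (2.4), $\Psi_{\rho_n}$, $\partial_x\Psi_{\rho_n}$ and $\mathfrak m_{\rho_n}$ converge locally uniformly. Hence so do the solutions $U$ of (2.1), and by (2.2) $M_{\rho_n}$ converges on all of $\Omega$. This defines $\Psi_\rho,\mathfrak m_\rho,M_\rho$ and $U$. The limit $\Psi_\rho$ solves (1.1) in distributions and has bounded $x$-derivative. **Formulas (2.2)–(2.8) remain valid, with $a=a_\rho$ and $B=I+(a_\rho-1)\Pi$.**

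**General measures.** By (I) and passage to the limit, compactly supported $\rho,\nu\in\mathcal S$ satisfy
$$|\Psi_{\rho+\nu}-\Psi_\rho|\le2|\nu|,\qquad0\le\mathfrak m_{\rho+\nu}-\mathfrak m_\rho\le4|\nu|\qquad\text{on }\mathbb R^2. \tag{3.2}$$
Let $\rho^L$ be the restriction of $\rho\in\mathcal S$ to $D_L$. By (3.2), $\Psi_{\rho^L}$ and $\mathfrak m_{\rho^L}$ converge uniformly on $\mathbb R^2$ as $L\to\infty$. This defines $\Psi_\rho$ and $\mathfrak m_\rho$ in general. Equations (1.1) and (3.2) and the identity $\Psi_\rho(0,0)=2|\rho|$ persist.

**Continuity.** Let $\rho_n\to\rho$ in $\mathcal S$. Take $L>\sup_n|\rho_n|$ with $\rho(|\lambda|=L)=0$. Then $\rho_n^L\to\rho^L$, so (3.1), (2.8) and (3.2) give
$$\limsup_n\,\sup_{\mathcal K}|\Psi_{\rho_n}-\Psi_\rho|\le4\rho(|\lambda|>L).$$
Letting $L\to\infty$ proves continuity. The extension is unique because $\mathcal F$ is dense.

**Symmetries.** The following hold on $\mathcal F$ by induction on the Darboux steps, and on $\mathcal S$ by passing to the limit.

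- *Scaling.* For $c>0$, dilating $\rho$ by $c$ and multiplying it by $c$ replaces $(\Psi,\mathfrak m)(x,t)$ by $c(\Psi,\mathfrak m)(cx,c^2t)$.
- *Galilean invariance.* Translating $\rho$ by $c\in\mathbb R$ replaces $\Psi(x,t)$ by $e^{-2i(cx+c^2t)}\Psi(x+2ct,t)$.
- *Reflection.* Since $\sigma_1\Pi\sigma_1=\Pi$, we have $P_j(-x,-t)=\sigma_1P_j(x,t)\sigma_1$. Therefore
$$\Psi_\rho(-x,-t)=\overline{\Psi_\rho(x,t)},\qquad\mathfrak m_\rho(-x,-t)=4|\rho|-\mathfrak m_\rho(x,t). \tag{3.3}$$

**The Painlevé profiles.** For compactly supported $\rho$ put
$$R=M_\rho\operatorname{diag}(1/a_\rho,1),\qquad\phi=a_\rho e^{-2i\theta},\qquad J=\frac1{\sqrt2}\begin{pmatrix}1&-\phi\\1/\phi&1\end{pmatrix}.$$
The matrix $B$ multiplies $(1,1)^T$ by $a_\rho$ and fixes $(-1,1)^T$. So (2.2) gives
$$RJ=\frac1{\sqrt2}\,U\begin{pmatrix}1&-1\\1&1\end{pmatrix}e^{i\theta\sigma_3},\quad\text{which is entire in }z. \tag{3.4}$$
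Take $\sigma_3R\sigma_3$ outside the unit circle and $\sigma_3RJ\sigma_3$ inside.

- For $\rho=2\delta_0$ we have $a_\rho=e^{-4i/z}$, and this function solves the Painlevé III model problem of [GMM].
- For $\rho=\rho_*$ with $0<\zeta<1$ we have $a_\rho=(1+\zeta/z)^{-2i\bar\mu/\zeta}$, and it solves their Painlevé V model problem.

These problems have unique solutions by Liouville's theorem. Hence $\Psi_{III}=-\Psi_{2\delta_0}$, $\Psi_V=-\Psi_*$ and $\mathfrak m_V=\mathfrak m_{\rho_*}$.

## 4. Proof of Theorem 1

**Injectivity.** Fix $z\in\mathbb C_+$. For compactly supported $\rho$, the vector $e^{izx}y(z;x,0)$ solves $w_x=\mathbf Xw$ with potential $\Psi_\rho(\cdot,0)$. Its initial value is $\frac12(a_\rho(z)-1,\,a_\rho(z)+1)^T$, and its norm is at most $e^{-x\operatorname{Im}z}$ by (2.6). By truncation and continuous dependence, the solution with this initial value obeys the same bound for every $\rho\in\mathcal S$.

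Wronskians are constant, so any two solutions decaying at $+\infty$ are proportional. Hence $\Psi_\rho(\cdot,0)$ determines $a_\rho$. The zeros of $a_\rho$ give the $\lambda_j$. The modulus of the remaining factor gives the Poisson integral of $\rho_{\mathbb R}$, and therefore $\rho_{\mathbb R}$.

**(a) implies (b).** Let $\psi$ be a dressed solution and put $\Delta=2|\rho|-\operatorname{Re}\psi(0,0)$. Since
$$\|\Pi_j-\Pi\|^2=1-\operatorname{tr}(\Pi_j\Pi)=\tfrac12-\operatorname{Re}(\Pi_j)_{12},$$
every factorization of $B$ satisfies
$$\Delta=4\sum_j\mu_j\|\Pi_j-\Pi\|^2,\qquad\text{and so}\qquad\sum_j\mu_j\|\Pi_j-\Pi\|\le\tfrac12\sqrt{|\rho|\Delta}. \tag{4.1}$$

Fix $L\ge|\rho|$ and reorder so that the eigenvalues in $D_L$ are added first. Dropping the other steps changes each of $\psi$ and $\Psi_\rho$ by at most $2\rho(|\lambda|>L)$. Telescoping shows that the two remaining products $B$ differ on $|z|=2L$ by at most $C(L)\sum_j\mu_j\|\Pi_j-\Pi\|$. By (2.8) and (4.1),
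$$\sup_{\mathcal K}|\psi-\Psi_\rho|\le C(L,\mathcal K)\sqrt\Delta+4\rho(|\lambda|>L). \tag{4.2}$$
If $\rho_n\to\rho$, the $\rho_n$ are tight. So (4.2) and continuity give $\psi_n\to\Psi_\rho$ locally uniformly.

Clearly (b) implies (c).

**(c) implies (a).** Let $v_j=\operatorname{Re}\lambda_j$. Multiplying a solution of the $x$-equation at $z=\lambda_j$, for the potential after $j-1$ steps, by $e^{iv_jx\sigma_3}$ gives a linear equation whose coefficient has norm at most $\mu_j+2\sum_{k<j}\mu_k\le2|\rho|$. By (P),
$$|e^{2iv_jx}P_j(x,0)_{12}-(\Pi_j)_{12}|\le2|\rho||x|.$$
Summing and using (4.1),
$$\Big|\psi(x,0)-2\int e^{-2ix\operatorname{Re}\lambda}\,d\rho\Big|\le8|\rho|^2|x|+2\sqrt{|\rho|\Delta}. \tag{4.3}$$

Let $f=\lim\psi_n(\cdot,0)$. Then $2|\rho_n|\to f(0)$, so the masses are bounded. Lévy's inequality reads
$$\rho_n(|\operatorname{Re}\lambda|\ge1/\varepsilon)\le\frac1\varepsilon\int_{-\varepsilon}^\varepsilon\!\int\big(1-\cos(2x\operatorname{Re}\lambda)\big)\,d\rho_n\,dx .$$
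By (4.3) and dominated convergence, the limit superior of the right side is at most $\sup_{|x|\le\varepsilon}|f(x)-f(0)|+C\varepsilon$. Also $\operatorname{Im}\lambda\le|\rho_n|$ on $\operatorname{supp}\rho_n$. Hence $(\rho_n)$ is tight.

Every limit point $\rho$ lies in $\mathcal S$ and satisfies $\Psi_\rho(\cdot,0)=f$, by the implication already proved. By injectivity there is only one limit point, so (a) holds. Finally, every $\rho\in\mathcal S$ occurs because $\mathcal F$ is dense. ∎

## 5. Proof of Theorem 2

We first show that
$$\mathfrak m_\rho(x,t)=\kappa(\rho)+\int_x^\infty|\Psi_\rho(s,t)|^2\,ds. \tag{5.1}$$
By (2.4), this amounts to $\mathfrak m_\rho(+\infty,t)=\kappa(\rho)$. The truncations converge uniformly and $\kappa(\rho^L)\to\kappa(\rho)$, so we may assume that $\rho$ has compact support.

Write $a=a_\rho$. By Fatou's theorem, $|a(s+i0)|=e^{-2\pi\omega(s)}$ almost everywhere. Put
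$$\tau=\frac1{4\pi}\log\frac2{1+e^{-4\pi\omega}},\qquad h(z)=\exp\Big(-2i\int\frac{\tau(s)\,ds}{z-s}\Big).$$
The function $\tau$ is bounded with compact support. So $h$ and $1/h$ are bounded on $\mathbb C_+$, and $|h|^2=(1+|a|^2)/2$ almost everywhere on $\mathbb R$.

Take $t=0$. By (2.2),
$$y(z;x)=e^{-izx}U(z;x,0)\,y(z;0),\qquad|y(z;0)|^2=\tfrac12(1+|a(z)|^2).$$
Since $U$ is entire and unitary on $\mathbb R$, the bounded analytic function $y/h$ has boundary values of norm $1$ almost everywhere. So $|y|\le|h|$ on $\mathbb C_+$. By (2.5), $|y|$ is nondecreasing in $x$ there. Therefore
$$\tfrac12(1+|a(z)|^2)\le|y(z;x)|^2\le|h(z)|^2\qquad(z\in\mathbb C_+,\ x\ge0). \tag{5.2}$$
By (2.5) again, $y_1(z;\cdot)\in L^2(\mathbb R_+)$ for $z\in\mathbb C_+$. Its derivative is bounded, so $y_1(z;x)\to0$ as $x\to+\infty$.

By (2.6), the functions $y(\cdot;x)$ form a normal family on $\Omega\cup\{\infty\}$. Any limit point as $x\to+\infty$ has the form $(0,\beta)^T$, satisfies (5.2), and has $\beta(\infty)=1$. Then $\log|\beta/h|$ is a bounded harmonic function on $\mathbb C_+$ with boundary values $0$ almost everywhere. So $\beta/h$ is constant, and $\beta=h$.

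Thus $y\to(0,h)^T$ uniformly near $z=\infty$. Comparing the $1/z$ coefficients with (2.3) gives
$$\mathfrak m_\rho(+\infty,0)=4\int\tau=\kappa(\rho).$$

For any $t$ we have $0\le\mathfrak m_\rho\le4|\rho|$, so $\Psi_\rho(\cdot,t)\in L^2$ by (2.4). Its $x$-derivative is bounded, so $\Psi_\rho(x,t)\to0$ as $x\to+\infty$. Now integrate the last identity of (2.4) in time and let $x\to+\infty$. By dominated convergence, $\mathfrak m_\rho(+\infty,t)$ does not depend on $t$. This proves (5.1).

By (3.3), $\mathfrak m_\rho(-\infty,t)=4|\rho|-\kappa(\rho)$. The mass formula and (1.3) follow. In particular, $\|\psi\|_2^2=4|\rho|$ also holds for extremal multisolitons with repeated eigenvalues.

Now let $\psi_n$ be as in the theorem and let $t_n\to t$. By Theorem 1 and boundedness in $L^2$, $\psi_n(\cdot,t_n)\to\Psi_\rho(\cdot,t)$ weakly in $L^2$. Also $\Psi_\rho(\cdot,t_n)\to\Psi_\rho(\cdot,t)$ strongly, since it converges weakly and has constant norm. Hence
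$$\|\psi_n(\cdot,t_n)-\Psi_\rho(\cdot,t_n)\|_2^2\to4|\rho|-\|\Psi_\rho(\cdot,t)\|_2^2=2\kappa(\rho).$$
As the sequence $t_n$ was arbitrary, the convergence is locally uniform in $t$.

Finally, reordering and (I) give, for every $L$,
$$|\psi_n(x,t)-\psi_n(x',t)|\le4|\rho_n|(L+2|\rho_n|)|x-x'|+4\rho_n(|\lambda|>L).$$
By tightness, the $\psi_n$ and their limit are uniformly equicontinuous in $x$, uniformly in $t$. So convergence in $L^2$ implies convergence in $L^\infty$. ∎

## 6. A global estimate near the Painlevé III profile

**Proposition 7.** *There is an absolute constant $C$ with the following property. Let $\rho\in\mathcal F$, $m=|\rho|$, $W\ge\int|\lambda|\,d\rho$ and $0<\varepsilon\le1$. Then for all $(x,t)\in\mathbb R^2$,*
$$|\Psi_\rho-\Psi_{m\delta_0}|\le C\big(\varepsilon^{1/3}\sqrt W+mW|t|\big)+4\rho\big(|\lambda|>\varepsilon\sqrt W\big).$$

*Proof.* By (3.2), it suffices to treat $\rho\neq0$ supported in $D_L$, where $L=\varepsilon\sqrt W$. By scaling, assume $m=1$. Put
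$$r_0=4\varepsilon^{1/3}\sqrt W=4(LW)^{1/3}.$$
Then $r_0\ge4L$ and $r_0^2\le16W$. We must prove
$$|\Psi_\rho-\Psi_{\delta_0}|\le C(r_0+W|t|). \tag{6.1}$$
The left side is at most $4$, so we may assume $r_0\le1$ and $16|t|\le r_0^{-2}$. By (3.3), we may assume $x\ge0$.

**Step 1: the region $x\le17|t|$.** Replace each $\lambda_j$ in turn by $n$ copies of $i\mu_j/n$. At stage $j$, let $\psi^0$ be the extremal solution built from the eigenvalues not being changed at that stage. Let $V=U_{\psi^0}(0;x,t)$, a unitary matrix.

The solutions before and after stage $j$ both arise from $\psi^0$ by Darboux steps. The eigenvalues $\lambda$ of these steps satisfy $|\lambda|\le|\lambda_j|\le1$, and their imaginary parts sum to $\mu_j$. By (I), before each such step the current solution $\psi$ satisfies
$$|\psi-\psi^0|+|\psi_x-\psi^0_x|\le C\mu_j .$$
The vector $V^{-1}U_\psi(\lambda)(1,1)^T$ solves linear equations in $x$ and $t$ with coefficients
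$$V^{-1}\big(\mathbf X_\psi(\lambda)-\mathbf X_{\psi^0}(0)\big)V,\qquad V^{-1}\big(\mathbf T_\psi(\lambda)-\mathbf T_{\psi^0}(0)\big)V .$$
Both have norm at most $C|\lambda_j|$. By (P), the projection used in this step is within $C|\lambda_j|(x+|t|)$ of $V\Pi V^{-1}$.

So both solutions are within $C\mu_j|\lambda_j|(x+|t|)$ of $\psi^0+4\mu_j(V\Pi V^{-1})_{12}$. Sum over $j$ and let $n\to\infty$. By continuity,
$$|\Psi_\rho-\Psi_{\delta_0}|\le CW(x+|t|).$$
This proves (6.1) for $x\le17|t|$.

**Step 2: an energy estimate.** Let $c=\int\operatorname{Re}\lambda\,d\rho$, so that $|c|\le\min(L,W)$. Let $\nu$ be $\rho$ translated by $-c$. Then
$$\operatorname{supp}\nu\subset D_{2L},\qquad\int\operatorname{Re}\lambda\,d\nu=0,\qquad\int|\lambda|^2d\nu\le LW .$$
Expand the kernel in (3.1) to second order. The $z^{-2}$ term vanishes, and for $|z|\ge r_0$ we get
$$\log a_\nu(z)=-\frac{2i}z+\ell(z),\qquad|\ell(z)|\le\frac{4LW}{|z|^3}=\frac{r_0^3}{16|z|^3}. \tag{6.2}$$

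Let $x>0$ satisfy $16|t|\le x\le r_0^{-2}$, and put $r=x^{-1/2}\geq r_0$. On the circle $|z|=r$, the number $xz+1/z$ is real. So $\phi=a_\nu e^{-2i\theta}$ satisfies
$$\big|\log|\phi|\big|\le2|t|r^2+\tfrac1{16}\le\tfrac14 .$$
For the matrix $J$ in (3.4) this gives
$$\|J^{\pm1}\|\le2,\qquad\tfrac12(J+J^*)\ge\frac{1-\sinh(1/4)}{\sqrt2}\,I\ge\tfrac12I.$$

Write $\langle\cdot\rangle$ for the mean over the circle and $|\cdot|$ for the Hilbert–Schmidt norm. By (3.4), $RJ$ has only nonnegative Fourier modes, while $(R-I)^*$ has only positive ones. So $\langle RJ(R-I)^*\rangle=0$, and
$$\tfrac12\langle|R|^2\rangle\le\operatorname{Re}\operatorname{tr}\langle RJR^*\rangle=\operatorname{Re}\operatorname{tr}\langle RJ\rangle\le C\langle|R|^2\rangle^{1/2}.$$
Since $\det R=1$, we conclude that
$$\langle|R|^2\rangle=\langle|R^{-1}|^2\rangle\le C. \tag{6.3}$$
The same proof applies to the matrices $R_0,J_0$ belonging to $\delta_0$. There $\ell=0$, so no upper bound on $x$ is needed.

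**Step 3: comparison of $\nu$ and $\delta_0$.** Keep $x$ and $r$ as in Step 2. The function
$$RJ(R_0J_0)^{-1}=RR_0^{-1}+R(JJ_0^{-1}-I)R_0^{-1}$$
is entire, and $\oint(RR_0^{-1})_{12}\,dz=\pi(\Psi_\nu-\Psi_{\delta_0})$. On the circle, $\|JJ_0^{-1}-I\|\le C|\ell|$. By (6.2), (6.3) and Cauchy–Schwarz,
$$|\Psi_\nu-\Psi_{\delta_0}|\le Cr\cdot r_0^3/r^3\le Cr_0 .$$

Now let $x>x_0:=r_0^{-2}$, and use the fixed circle $|z|=r_0$. On its upper half, $|y|\le1$ by (2.6). On its lower half, $|y(z;x,t)|\le|y(z;x_0,t)|$ by (2.5). Since $\Psi=\pi^{-1}\oint y_1\,dz$, the bound (6.3) at $x_0$ gives $|\Psi_\nu|+|\Psi_{\delta_0}|\le Cr_0$.

So $|\Psi_\nu-\Psi_{\delta_0}|\le Cr_0$ for all $x>16|t|$. Since $2|c|\le1$, Galilean invariance gives
$$|\Psi_\rho-\Psi_{\delta_c}|\le Cr_0\qquad(x>17|t|). \tag{6.4}$$

**Step 4: removing the shift.** Write $\Psi=\Psi_{\delta_0}$ and $\mathfrak m=\mathfrak m_{\delta_0}$, and let $x>17|t|$. The bound (6.3) for $R_0$, Cauchy's formula and (2.4) give
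$$|\Psi|+\mathfrak m\le Cx^{-1/2},\qquad|\Psi_x|\le C/x .$$
By (3.2), the function $s\mapsto\mathfrak m_{s\delta_0}(x,t)=s\,\mathfrak m(sx,s^2t)$ is nondecreasing. Differentiating at $s=1$ and using (2.4),
$$x|\Psi|^2\le\mathfrak m+2t\operatorname{Im}(\bar\Psi\Psi_x)\le Cx^{-1/2}.$$
So $|\Psi|\le Cx^{-3/4}$, the decay rate found in [BLM].

Since $\Psi_x$ is bounded on $\mathbb R^2$, Galilean invariance now gives
$$|\Psi_{\delta_c}-\Psi|\le C|c||t|+C\min(1,|c|x)\,x^{-3/4}\le CW|t|+C|c|^{3/4}.$$
Finally, $|c|^{3/4}\le|c|^{2/3}\le(LW)^{1/3}\le r_0$. With (6.4), this proves (6.1). ∎

## 7. Random eigenvalues

By scaling, $\Psi_N=\Psi_{\rho_N}$, where
$$\rho_N=\frac1N\sum_{j\le N}\mu_j\,\delta_{(\xi_j-\zeta j)/N}.$$
Put $m_N=|\rho_N|=N^{-1}\sum_{j\le N}\mu_j$.

### Proof of Theorem 3

Let $\bar\mu<\infty$. By Birkhoff's theorem, almost surely $N^{-1}\sum_{j\le Ns}\mu_j\to\bar\mu s$ for all $s\in[0,1]$. Hence $N^{-1}\sum_{j\le N}\mu_j\delta_{-\zeta j/N}\to\rho_*$ weakly.

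The bounded-Lipschitz distance from this measure to $\rho_N$ is at most
$$\frac1N\sum_{j\le N}\mu_j\min(2,|\xi_j|/N).$$
For each integer $A\ge1$, Birkhoff's theorem bounds the limit superior of this quantity by $\mathbb E[\mu_1\min(2,|\xi_1|/A)]$. That bound tends to $0$ as $A\to\infty$. So $\rho_N\to\rho_*$ almost surely.

Theorems 1 and 2 now give the almost sure statements, because $\rho_*$ is singular for $\zeta=0$ and absolutely continuous otherwise. Convergence in mean follows since $|\Psi_N-\Psi_*|\le2m_N+2\bar\mu$, which is uniformly integrable. If $\bar\mu=\infty$, then $\Psi_N(0,0)=2m_N\to\infty$. ∎

### Proof of Theorem 4

The hypothesis implies $\sigma<\infty$. Let $E_N=\{m_N\le2\bar\mu\}$. Off $E_N$ we have $m_N+\bar\mu\le3(m_N-\bar\mu)^2/\bar\mu$. Hence
$$\mathbb E[m_N+\bar\mu;\,E_N^c]=O(1/N). \tag{7.1}$$
Put
$$W_N=\frac1N+\frac1{N^2}\sum_{j\le N}\mu_j|\xi_j|,\qquad\text{so that}\quad\mathbb EW_N=O(1/N).$$

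**(a)** Fix $L>\max(2\bar\mu,|\zeta|+1)$. Let $\tilde\rho_N$ be $\rho_N$ without the terms with $|\xi_j|>N$. It is supported in $D_L$, and $|\Psi_N-\Psi_{\tilde\rho_N}|\le2W_N$ by (3.2). Define
$$\eta_N=\frac1N\sum_{j\le N}(\mu_j-\bar\mu)\delta_{-\zeta j/N},\qquad S_N(s)=\frac1{\sqrt N}\sum_{j\le Ns}(\mu_j-\bar\mu).$$
Doob's inequality gives $\mathbb E\|S_N\|_\infty^2\le4\sigma^2$. For $f\in C^1(D_L)$, the mean value theorem and summation by parts give
$$\Big|\int f\,d(\tilde\rho_N-\rho_*-\eta_N)\Big|\le C\|f\|_{C^1}W_N, \tag{7.2}$$
$$\sqrt N\int f\,d\eta_N=f(-\zeta)S_N(1)+\zeta\int_0^1f'(-\zeta s)S_N(s)\,ds, \tag{7.3}$$
where $f'$ is the derivative along $\mathbb R$.

Let $\ell(z)=\int k(z,\cdot)\,d(\tilde\rho_N-\rho_*)$ and $\|\ell\|=\sup_{|z|\ge2L}|\ell|$. On $E_N$, (7.2) and (7.3) give
$$\|\ell\|\le C\min\big(1,\,N^{-1/2}\|S_N\|_\infty+W_N\big).$$
Hence $\mathbb E[\|\ell\|^2;E_N]=O(1/N)$.

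On $E_N$, apply Lemma 6 to $\rho_*$ and $\tilde\rho_N$. Here $B^{-1}\tilde B-I=(e^\ell-1)\Pi$, and $B$ commutes with $\Pi$. By (2.2),
$$K=(e^\ell-1)\,U\Pi U^{-1}\,M\tilde M^{-1}.$$
The entire function $G(z)=4(U\Pi U^{-1})_{12}$ agrees on $\mathbb R$ with the function $G$ of the theorem, and $|G|\le2$ there. By (2.7) with $r=3L$ and by (2.8), uniformly on $\mathcal K$,
$$\Psi_{\tilde\rho_N}-\Psi_*=\frac1{4\pi}\oint_{|z|=3L}\ell(z)G(z)\,dz+O(\|\ell\|^2).$$

By (7.2), $\ell(z)=-2i\int(z-s)^{-1}d\eta_N(s)+O(W_N)$. By Cauchy's formula, the main term above is therefore $\int G\,d\eta_N+O(W_N)$. Using (7.1) off $E_N$, we obtain
$$\mathbb E\sup_{\mathcal K}\Big|\Psi_N-\Psi_*-\int G\,d\eta_N\Big|=O(1/N).$$
By (7.3), $\sqrt N\int G\,d\eta_N$ is the image of $S_N$ under a fixed linear map into $C(\mathcal K)$ that is bounded for the supremum norm. Doob's bound gives the rate, and Donsker's theorem gives the limit law.

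**(b)** Fix $\varepsilon\in(0,1]$ and apply Proposition 7 to $\rho_N$ with $W=W_N\ge1/N$. We have $\mathbb E\sqrt{W_N}\le CN^{-1/2}$ and
$$\mathbb E\,\rho_N\big(|\lambda|>\varepsilon\sqrt{W_N}\big)\le\frac{\mathbb E\big[\mu_1|\xi_1|;\,|\xi_1|>\varepsilon\sqrt N\big]}{\varepsilon\sqrt N}=o(N^{-1/2}).$$
Use $m_N\le2\bar\mu$ on $E_N$, and the trivial bound $4m_N$ with (7.1) off $E_N$. Since $\varepsilon$ is arbitrary,
$$\mathbb E\sup_{x\in\mathbb R,\,|t|\le T_N}|\Psi_N-\Psi_{m_N\delta_0}|\le o(N^{-1/2})+CT_N/N .$$

By (3.2), $|\Psi_{m_N\delta_0}-\Psi_*|\le2|m_N-\bar\mu|$ everywhere, with equality at the origin. By the central limit theorem and boundedness in $L^2$,
$$\sqrt N\,\mathbb E|m_N-\bar\mu|\to\sigma\sqrt{2/\pi}.$$
The triangle inequality completes the proof. ∎

### Proof of Theorem 5

Put $p_j^N=\mu_j/s_N$. Then $\widehat\Psi_N=\Psi_{\hat\rho_N}$, where $\hat\rho_N=\sum_jp_j^N\delta_{\xi_j/s_N}$. Let $\pi_N=\sum_jp_j^N\delta_{ip_j^N}$.

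Given $(\mu_j)$, the mean bounded-Lipschitz distance between $\hat\rho_N$ and $\pi_N$ is at most $\mathbb E_{v_1}\min(2,|v_1|/s_N)$. This tends to $0$ almost surely, because $s_N\to\infty$. So the distance tends to $0$ in probability.

**(a)** We have $\pi_N\to\delta_0$ if and only if $\max_jp_j^N\to0$. Apply Theorem 1 along almost surely convergent subsequences. It shows that $\widehat\Psi_N\to\Psi_{\delta_0}$ in probability if and only if $\max_{j\le N}\mu_j/s_N\to0$ in probability. By O'Brien's theorem [O], this is equivalent to slow variation of the truncated mean.

**(b)** Under the tail assumption, the decreasing rearrangement of $(p_j^N)$ converges in law to $PD(\alpha,0)$ in the product topology [LWZ, PY]. All these sequences sum to $1$. By Scheffé's lemma, the map $(p_k)\mapsto\sum_kp_k\delta_{ip_k}$ is continuous on such sequences. So $\hat\rho_N$ converges in law to the stated measure, and the continuity in Theorem 1 gives the claim. ∎
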